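\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Third-Order QCD Corrections to $s$-Channel Single Heavy Quark
Production at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the inclusive cross section for $pp\to W^*\to T\bar b$ to third
order in the strong coupling, for any mass of the heavy quark $T$, in the
approximation of no color exchange between the two quark lines. The result
also applies to $s$-channel single top quark production, which has been known
through second order in this approximation. The missing ingredient is the
four-loop spectral function of the heavy-light current. We show that in the
total cross section it can be replaced by a seven-term kernel, fixed without
free parameters by four-loop vacuum moments and by the threshold logarithms.
The remainder vanishes on a four-dimensional space of Drell-Yan spectra. In
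general it is bounded by a computable measure of the shape of the spectrum
times one universal constant, which we estimate. For typical power-law spectra
the estimated remainder is below $10^{-4}$ of the Born rate, while the new
term is $1$--$2\%$ in the pole mass scheme. We give a closed-form
parametrization of the corrections on the heavy quark line.
\end{abstract}

\maketitle

\section{Introduction}
Quarks heavier than the top quark appear in many extensions of the standard
model (SM), and searches for them at the Large Hadron Collider (LHC) rely on
predicted production rates. Berger and Cao~\cite{BC} computed these rates at
next-to-leading order (NLO) in QCD and fitted their dependence on the heavy
fermion mass $m$ with
\begin{equation}
\log\frac{\sigma}{\rm pb}=\frac{A}{y}+B+Cy,\qquad y=\frac{m}{\rm TeV}.
\label{eq:BC}
\end{equation}
One of their channels is $q\bar q'\to W^*\to T\bar b$. For $m=m_t$ this is the
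SM $s$-channel single top process, recently observed by ATLAS~\cite{ATLAS}.

Later predictions for single production of new quarks have remained at
NLO~\cite{FS,Cacc}. For the top quark, the NLO result~\cite{SW} was extended
to next-to-next-to-leading order (NNLO) by Chetyrkin and
Steinhauser~\cite{CS1,CS2} for the inclusive correction on the heavy quark
line, and by Liu and Gao~\cite{LG} for the fully differential cross section.
Both calculations omit color exchange between the light and heavy quark lines.
To our knowledge, third-order (N$^3$LO) terms have been available only in the
soft-gluon approximation~\cite{Kid}.

On the light quark line the N$^3$LO correction is known from the Drell-Yan
process~\cite{DDM,BDMS}. On the heavy quark line one needs the four-loop
spectral function of a heavy-light current, which is not known. Maier and
Marquard~\cite{MM4} computed four of its moments and noted that more input is
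needed to reconstruct the correlator at arbitrary momentum.

In this work we show that the total cross section does not require such a
reconstruction. The Drell-Yan spectrum falls smoothly, so it weights the
spectral function in almost the same way as the known moments. Our main
results are the third-order kernel in Eq.~(\ref{eq:main}) and the remainder
bound in Eq.~(\ref{eq:bound}). The tools are familiar ones: moment sum
rules~\cite{Nov}, polynomial approximation of the weight in a dispersion
integral~\cite{GKSN}, and expansion in Jacobi polynomials~\cite{PS}. The
multiloop coefficients are taken from the literature. What is new is their
combination into the third-order hadronic cross section. All numbers below
follow from those coefficients by elementary arithmetic. We perform no
numerical convolution with parton distribution functions (PDFs).

\section{Heavy quark production through an $s$-channel $W$ boson}
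We consider a stable quark $T$ of pole mass $m>m_W$, a massless $b$ quark, and
the interaction
\[
\mathcal L=\frac{g}{\sqrt2}\,\bar T\gamma^\mu(V_LP_L+V_RP_R)\,b\,W^+_\mu
+{\rm H.c.},\qquad |V|^2\equiv|V_L|^2+|V_R|^2 .
\]
We keep all QCD corrections in which the $s$-channel $W$ boson is the only
connection between the initial partons and the $T\bar b$ system. This class is
gauge invariant and infrared safe. The omitted color exchange begins at
$O(\alpha_s^2)$, where it is suppressed by $1/N_c^2$~\cite{LG}.

Within this class the cross section factorizes~\cite{SW,CS1}. We recall the
argument to fix the normalization. At fixed $W$ momentum $q$, with $Q^2=q^2$,
the sum over the decay products of the $W^*$ is the absorptive part of the
current correlator
\[
\Pi_{\mu\nu}(q)=(-q^2g_{\mu\nu}+q_\mu q_\nu)\,\Pi(q^2)+q_\mu q_\nu\,\Pi_L(q^2).
\]
Chiral symmetry of the massless $b$ quark makes the vector and axial
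correlators equal and removes the $V_LV_R^*$ interference. We therefore take
$\Pi$ to be the vector correlator. The light quark current is conserved, so
only the $g_{\mu\nu}$ term contributes. The same is true for a massless lepton
pair. The two mass spectra thus differ only by the factor $3|V|^2R$, where
$R=4\pi\,{\rm Im}\,\Pi$ is normalized to one for free massless quarks.

Let $\Phi(Q^2)=Q^2\,d\sigma/dQ^2$ be the spectrum of
$pp\to W^{+*}\to e^+\nu$, and let $\rho=m^2/Q^2$. Then
\begin{equation}
\sigma(T\bar b)=3|V|^2\int_0^1\frac{d\rho}{\rho}\,\Phi(m^2/\rho)\,R(\rho),
\qquad R=\sum_{i\ge0}a^iR_i,
\label{eq:fact}
\end{equation}
with $R_0=(1-\rho)^2(1+\rho/2)$. For $\bar Tb$ production one uses the $W^-$
spectrum. Here $a=\alpha_s(m)/\pi$ is the coupling with $n_l$ massless flavors
and one heavy flavor. We use $n_l=5$ for the top quark and $n_l=6$ for
$m\gg m_t$. In the latter case we drop power corrections in $m_t/m$, which
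start at $O(a^2)$.

The functions $\Phi$ and $R$ are separately renormalization group invariant,
so each may be evaluated with its own scale. All dependence on the PDFs and
the collider energy resides in $\Phi$, which is publicly available through
N$^3$LO~\cite{DDM,BDMS}. The function $R_1$ is known analytically~\cite{DG},
and $R_2$ is known numerically~\cite{CS1,CS2}. Of the four third-order
products $\Phi_3R_0$, $\Phi_2R_1$, $\Phi_1R_2$ and $\Phi_0R_3$, only the last
is missing.

\section{Third-order correction on the heavy quark line}
We write $R_i=(1-\rho)^2g_i(\rho)$ and $\ell=-\ln(1-\rho)$. Near threshold,
heavy quark effective theory (HQET) gives
\begin{equation}
g_i=t_i(\ell)+{\rm const}+O\big((1-\rho)\ell^{\,i}\big),
\label{eq:thr}
\end{equation}
where $t_i$ is a polynomial of degree $i$ with no constant term. There are no
Coulomb singularities at this threshold, because only one quark is heavy. We
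derive $t_1$, $t_2$ and $t_3$ in Appendix~\ref{app:thr}. For $\rho\to0$ the
$g_i$ grow at most as powers of $\ln\rho$. They remain bounded at $Q=3m$,
where the channel with three heavy quarks opens with a phase space
suppression. Each $g_i$ therefore has a finite norm in the scalar product
\begin{equation}
\langle f,h\rangle=\int_0^1d\rho\,(1-\rho)^2f(\rho)h(\rho).
\end{equation}
So does $\omega(\rho)\equiv\Phi(m^2/\rho)/\rho$, which is bounded and vanishes
for $\rho<m^2/s$. In this notation Eq.~(\ref{eq:fact}) reads
$\sigma=3|V|^2\sum_ia^i\langle\omega,g_i\rangle$.

Every cut of the correlator crosses the $T$ line. Hence $z\Pi$, with
$z=q^2/m^2$, is analytic except for the cut $z\ge1$, and
\[
\Pi=\frac{3}{16\pi^2}\sum_{n\ge-1}\sum_{i\ge0}a^i\,C_n^{(i)}z^n .
\]
We apply Cauchy's theorem to the coefficient of $z^n$. For $n\ge1$ the circle
at infinity does not contribute, since $\Pi$ grows only logarithmically. A
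small circle around $z=1$ does not contribute either, since in the pole scheme
the nonanalytic terms there vanish as $(z-1)^2$ times logarithms. It follows
that
\begin{equation}
M_n^{(i)}\equiv\langle\rho^{n-1},g_i\rangle=\tfrac34\,C_n^{(i)},\qquad n\ge1 .
\label{eq:mom}
\end{equation}
The $C_n^{(3)}$ are known for $n\le4$~\cite{MM4}. The resulting moments are
listed in Appendix~\ref{app:mom}.

The orthogonal polynomials of our scalar product are shifted Jacobi
polynomials, with $\langle J_k,J_l\rangle=\delta_{kl}/(2k+3)$. The first four
are
\begin{equation}
J_0=1,\quad J_1=4\rho-1,\quad J_2=15\rho^2-10\rho+1,\quad
J_3=56\rho^3-63\rho^2+18\rho-1 .
\end{equation}
We define
\begin{equation}
b_k^{(i)}=\langle g_i-t_i,J_k\rangle,\qquad
\hat g_i=t_i+\sum_{k=0}^3(2k+3)\,b_k^{(i)}J_k .
\label{eq:ghat}
\end{equation}
For $k\le3$, $\langle g_i,J_k\rangle$ is a linear combination of
$M_1^{(i)},\dots,M_4^{(i)}$. The integral $\langle t_i,J_k\rangle$ is
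elementary and is given in Appendix~\ref{app:shape}. Thus $\hat g_i$ is
completely determined. It is the unique function of the form $t_i$ plus a
cubic in $\rho$ that has the four correct moments.

For example, at third order with $n_l=5$ and $k=0,1,2,3$ we find
\begin{align*}
\langle g_3,J_k\rangle&=72.461,\quad100.908,\quad61.101,\quad22.860,\\
\langle t_3,J_k\rangle&=165.561,\quad144.984,\quad49.655,\quad21.108.
\end{align*}
The two rows come from independent calculations, and they approach each other
as $k$ increases. This is expected, because the high-degree polynomials
resolve the threshold singularity. The coefficients $b_k^{(i)}$ are collected
in Table~\ref{tab:b}.

\begin{table}
\caption{The coefficients $b_k^{(i)}$ of Eq.~(\ref{eq:ghat}). The last two
columns use the fifth and sixth moments, and serve only to judge the
convergence.\label{tab:b}}
\begin{tabular}{cc|rrrr|rr}
\hline
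$i$ & $n_l$ & $k=0$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$\\
\hline\hline
1 & any & $1.0100$ & $0.3951$ & $0.0218$ & $0.0108$ & $-0.002$ & $0.002$\\
2 & 5 & $-2.4111$ & $0.8405$ & $0.7811$ & $0.1977$ & $0.00$ & $0.05$\\
2 & 6 & $-2.2969$ & $0.7660$ & $0.7555$ & $0.1837$ & & \\
3 & 5 & $-93.100$ & $-44.077$ & $11.447$ & $1.752$ & & \\
3 & 6 & $-86.429$ & $-41.188$ & $9.930$ & $1.607$ & & \\
\hline
\end{tabular}
\end{table}

Written out, the third-order kernel is
\begin{align}
n_l=5:\quad\hat g_3={}&28.194\,\ell^3+450.19\,\ell^2+1171.1\,\ell\nonumber\\
&+5.44-1399.0\,\rho+208.6\,\rho^2+883.0\,\rho^3,\nonumber\\
n_l=6:\quad\hat g_3={}&24.750\,\ell^3+392.56\,\ell^2+1011.5\,\ell\nonumber\\
&+1.71-1258.6\,\rho+131.6\,\rho^2+809.8\,\rho^3 .
\label{eq:main}
\end{align}
The N$^3$LO cross section is
\begin{equation}
\sigma=3|V|^2\int_0^1\frac{d\rho}{\rho}\,\Phi(m^2/\rho)
\left[R_0+aR_1+a^2R_2+a^3(1-\rho)^2\hat g_3\right]+\Delta\sigma+O(\alpha_s^4),
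\label{eq:sigma}
\end{equation}
where the remainder obeys
\begin{equation}
|\Delta\sigma|\le3|V|^2a^3\,\delta[\omega]\,\epsilon_3,
\label{eq:bound}
\end{equation}
with
\begin{equation}
\delta[\omega]^2=\langle\omega,\omega\rangle
-\sum_{k=0}^3(2k+3)\langle\omega,J_k\rangle^2,\qquad
\epsilon_i^2=\sum_{k\ge4}(2k+3)\big(b_k^{(i)}\big)^2 .
\label{eq:delta}
\end{equation}

To prove Eq.~(\ref{eq:bound}), let $P$ be the orthogonal projector onto cubic
polynomials. By Eq.~(\ref{eq:ghat}), $g_i-\hat g_i=(1-P)(g_i-t_i)$. Since
$1-P$ is symmetric and equal to its square,
\[
\langle\omega,g_i-\hat g_i\rangle
=\big\langle(1-P)\omega,\,(1-P)(g_i-t_i)\big\rangle .
\]
By Parseval's identity the two functions on the right have norms
$\delta[\omega]$ and $\epsilon_i$. The Cauchy-Schwarz inequality with $i=3$
completes the proof.

The remainder is thus a product of two approximation errors. The first,
$\delta$, can be computed from the Drell-Yan spectrum alone. It vanishes when
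$\Phi$ is any linear combination of $Q^{-2}$, $Q^{-4}$, $Q^{-6}$ and $Q^{-8}$,
and in that case Eq.~(\ref{eq:sigma}) is the exact third-order result. The
second, $\epsilon_3$, is a finite pure number that does not depend on the
mass, the PDFs or the collider. The kernel is designed for inclusive rates,
and we make no claim about its pointwise accuracy.

We have no rigorous numerical bound on $\epsilon_3$, but we can estimate it.
For $n_l=5$ the successive components $\sqrt{2k+3}\,|b_k^{(i)}|$ are
\[
\begin{array}{llllll l}
i=1:\ & 1.75, & 0.88, & 0.058, & 0.033, & 0.007, & 0.009,\\
i=2:\ & 4.2, & 1.9, & 2.1, & 0.59, & 0.0, & 0.2,\\
i=3:\ & 161, & 99, & 30, & 5.3. & &
\end{array}
\]
At first and second order, the $k=4,5$ components together are at least five
times smaller than the $k=2,3$ components. At third order we take the full
size of the $k=2,3$ components as our estimate, $\epsilon_3\lesssim30$.

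\section{Parametrization of the cross section}
Over the range of $Q$ that dominates Eq.~(\ref{eq:fact}), the Drell-Yan
spectrum is roughly a power, an approximation often used for parton
luminosities~\cite{BNX}. For $\Phi=\Phi(m^2)\rho^\nu$ we have
\begin{equation}
\sigma=\frac{9|V|^2\,\Phi(m^2)}{\nu(\nu+1)(\nu+3)}\,K(\nu),\qquad
K=1+aK_1+a^2K_2+a^3K_3 .
\end{equation}
Inserting $\hat g_i$ and using the integrals of Appendix~\ref{app:shape}, we
obtain
\begin{align}
K_i(\nu)=\frac{1}{\nu+2}\bigg[&2(\nu+3)\Big(\frac{\bar t_i}{3}+b_0^{(i)}\Big)
+10\,(\nu-1)\,b_1^{(i)}
+28\,\frac{(\nu-1)(\nu-2)}{\nu+4}\,b_2^{(i)}\nonumber\\
&+60\,\frac{(\nu-1)(\nu-2)(\nu-3)}{(\nu+4)(\nu+5)}\,b_3^{(i)}\bigg].
\label{eq:K}
\end{align}
Here $\bar t_i$ is the polynomial $t_i$ with the replacements
\begin{gather*}
\ell\to S_1,\qquad\ell^2\to S_1^2+S_2,\qquad\ell^3\to S_1^3+3S_1S_2+2S_3,\\
S_j=\sum_{r\ge3}\left[r^{-j}-(r+\nu)^{-j}\right].
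\end{gather*}
For $\nu>1/2$, the error of Eq.~(\ref{eq:K}) is at most
$\eta(\nu)\,\epsilon_i$, where
\begin{equation}
\eta(\nu)=\frac{|(\nu-1)(\nu-2)(\nu-3)(\nu-4)|}{3(\nu+2)(\nu+4)(\nu+5)}
\sqrt{\frac{25(2\nu+1)(\nu+24)+\nu^3}{4\nu^2-1}} .
\label{eq:eta}
\end{equation}
This formula is derived in Appendix~\ref{app:shape}, and numerical values are
given in Table~\ref{tab:K}.

\begin{table}
\caption{Corrections on the heavy quark line for $\Phi\propto Q^{-2\nu}$, from
Eq.~(\ref{eq:K}). The rows $\nu=1,2,3,4$ have no remainder.\label{tab:K}}
\begin{tabular}{c|c|cc|cc|c}
\hline
 & & \multicolumn{2}{c|}{$n_l=5$} & \multicolumn{2}{c|}{$n_l=6$} & \\
$\nu$ & $K_1$ & $K_2$ & $K_3$ & $K_2$ & $K_3$ & $\eta$\\
\hline\hline
1   & 3.582 & 21.08 & 193.2 & 19.67 & 151.7 & 0\\
1.5 & 4.354 & 32.24 & 311.5 & 30.10 & 250.4 & 0.045\\
2   & 4.971 & 42.12 & 433.4 & 39.36 & 353.3 & 0\\
2.5 & 5.483 & 51.02 & 555.3 & 47.71 & 456.8 & 0.011\\
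3   & 5.919 & 59.14 & 675.3 & 55.34 & 559.2 & 0\\
3.5 & 6.299 & 66.62 & 792.5 & 62.36 & 659.6 & 0.010\\
4   & 6.634 & 73.55 & 906.5 & 68.88 & 757.4 & 0\\
5   & 7.205 & 86.07 & 1124  & 80.65 & 945   & 0.11\\
\hline
\end{tabular}
\end{table}

For $1.5\le\nu\le4.5$ one has $\eta<0.045$. With $\alpha_s\le0.108$, the
third-order remainder is then at most $1.9\times10^{-6}\,\epsilon_3$ of the
Born rate. Our estimate of $\epsilon_3$ makes this $6\times10^{-5}$. The
remainder could reach $0.1\%$ only if $\epsilon_3$ exceeded 500, more than
twice the norm of all the known components. A real spectrum is not an exact
power, and for it $\delta$ should be evaluated from Eq.~(\ref{eq:delta}).

Two tests of the method are available. At second order thirty moments are
known~\cite{MM3}, so we can compare Eq.~(\ref{eq:K}), which uses only four,
with exact values. Table~\ref{tab:test} shows agreement within $1\%$ up to
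$\nu=30$. At third order we can withhold the fourth moment by setting
$b_3^{(3)}=0$. For $n_l=5$ this predicts $K_3(4)=905.1$, to be compared with
the exact value $906.5$.

\begin{table}
\caption{The second-order coefficient $K_2$ for $n_l=5$. The exact values are
the moments of Ref.~\cite{MM3}, converted to the pole scheme as in
Appendix~\ref{app:mom}.\label{tab:test}}
\begin{tabular}{c|ccccc}
\hline
$\nu$ & 5 & 6 & 10 & 20 & 30\\
\hline
Eq.~(\ref{eq:K}) & 86.07 & 97.13 & 131.8 & 185.9 & 220.4\\
Exact & 86.07 & 97.14 & 132.0 & 187.0 & 222.5\\
\hline
\end{tabular}
\end{table}

We now estimate the size of the corrections at the LHC. For a power-law
spectrum $\sigma\propto m^{-2\nu}$, up to the running of $a$, so $\nu$ can be
read from the slope of Eq.~(\ref{eq:BC}). In this local approximation, the
second- and third-order corrections on the heavy quark line change the NLO fit
into
\begin{equation}
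\log\frac{\sigma}{\rm pb}\simeq\frac Ay+B+Cy
+\log\frac{K(\nu)}{1+aK_1(\nu)},\qquad
\nu=\frac12\Big(\frac Ay-Cy\Big).
\label{eq:new}
\end{equation}
Corrections beyond NLO on the light quark line are contained in
Eq.~(\ref{eq:sigma}) but not in Eq.~(\ref{eq:new}).

For $T\bar b$ production at 14~TeV, Ref.~\cite{BC} gives $A=1.469$ and
$C=-3.006$. At $m=1$~TeV we find $\nu=2.24$. With $\alpha_s=0.088$ and
$n_l=6$, the second and third orders raise the NLO rate by $3.0\%$ and
$0.8\%$. At $m=2$~TeV we find $\nu=3.37$, and with $\alpha_s=0.083$ the
increases are $3.6\%$ and $1.0\%$.

For the top quark, the Born rate of Ref.~\cite{LG} grows from 3.916~pb at
8~TeV to 7.772~pb at 13~TeV, that is, as $s^{0.7}$. Dimensional analysis then
gives $\nu\approx1.7$, and the $W$ mass in the propagator raises this value
somewhat. For $1.7\le\nu\le2$ and $\alpha_s=0.108$, the term $a^3K_3$ is
$1.5$--$1.8\%$ of the Born rate, or $0.11$--$0.14$~pb at 13~TeV. This one
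third-order term exceeds the scale variation of the NNLO prediction,
$11.03^{+0.08}_{-0.06}$~pb~\cite{LG}. The other three third-order terms must
be added through Eq.~(\ref{eq:sigma}) and may offset part of it.

Most of the growth of the $K_i$ comes from the use of the pole mass. With the
$\overline{\rm MS}$ mass $\bar m(\bar m)$ in the Born factor and
$\bar a=\alpha_s(\bar m)/\pi$, the series at $\nu=2$ and $n_l=5$ is
$1-0.36\,\bar a+0.44\,\bar a^2-12.1\,\bar a^3$. Its last two terms are each
about $0.05\%$.

\section{Summary}
We have derived the N$^3$LO cross section for $s$-channel production of a
heavy quark with a massless partner, for arbitrary mass and chiral couplings.
It is a single integral of the known Drell-Yan spectrum against the explicit
kernel of Eqs.~(\ref{eq:main}) and (\ref{eq:sigma}). This is two orders beyond
the result of Ref.~\cite{BC} for this channel, and one order beyond the best
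fixed-order result for the top quark. The corrections on the heavy quark line
have the closed form of Eq.~(\ref{eq:K}).

The bound in Eq.~(\ref{eq:bound}) is exact, but the value of its constant
$\epsilon_3$ is an estimate. As in the existing NNLO calculations, color
exchange between the quark lines is omitted, and our bound does not cover it.
The percentages quoted for the LHC use a local power law for the spectrum. We
have not treated the pair production and $t$-channel processes of
Ref.~\cite{BC}.

\appendix

\section{Moments of the heavy-light correlator\label{app:mom}}
At lowest order $M_n^{(0)}=3/[n(n+1)(n+3)]$. Table~1 of Ref.~\cite{MM3} gives
the coefficients $\bar C_n^{(i)}$, $i\le2$, for the $\overline{\rm MS}$ mass.
We convert them to the pole scheme by expanding
\[
\sum_ia^iM_n^{(i)}=\frac34\Big(\frac m{\bar m}\Big)^{2n}\sum_ia^i\bar C_n^{(i)},
\qquad
\frac m{\bar m}=1+\frac43a+(13.4434-1.04137\,n_l)\,a^2,
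\]
through $a^2$~\cite{GBGS}. The difference between $a$ and $\bar a$ is
$O(a^3)$.

At four loops we use the pole-scheme results in Eqs.~(8)--(11) of
Ref.~\cite{MM4}. For three colors and one heavy flavor they read
\begin{align*}
C_1^{(3)}&=219.739-27.8236\,n_l+0.63972\,n_l^2,\\
C_2^{(3)}&=120.648-14.1454\,n_l+0.31473\,n_l^2,\\
C_3^{(3)}&=75.4005-8.51672\,n_l+0.18799\,n_l^2,\\
C_4^{(3)}&=50.9134-5.62058\,n_l+0.12360\,n_l^2 .
\end{align*}
As a check of conventions, converting the $\overline{\rm MS}$ results of
Refs.~\cite{MM3,MM4} with the three-loop mass relation~\cite{MvR} reproduces
$K_3(1),\dots,K_3(4)$ for $n_l=5$ to about $0.01$. The moments are listed in
Table~\ref{tab:M}.

\begin{table}[h]
\caption{The moments $M_n^{(i)}$ in the pole scheme.\label{tab:M}}
\begin{tabular}{c|c|cc|cc}
\hline
 & & \multicolumn{2}{c|}{$n_l=5$} & \multicolumn{2}{c}{$n_l=6$}\\
$n$ & $i=1$ & $i=2$ & $i=3$ & $i=2$ & $i=3$\\
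\hline\hline
1 & 1.343300 & 7.904974 & 72.4608 & 7.377326 & 56.8708\\
2 & 0.497102 & 4.211790 & 43.3421 & 3.935684 & 35.3296\\
3 & 0.246632 & 2.464289 & 28.1374 & 2.305659 & 23.3008\\
4 & 0.142157 & 1.576111 & 19.4254 & 1.475946 & 16.2296\\
\hline
\end{tabular}
\end{table}

\section{Threshold logarithms\label{app:thr}}
Let $E=Q-m$, so that $2E/m=1-\rho$ at leading power. Matching the spatial
components of the current onto HQET gives~\cite{CS2}
\[
R=\tfrac32(1-\rho)^2\,C_\perp^2(\mu)\,h(E,\mu)\,[1+O(1-\rho)],
\]
where $h$ is the HQET spectral density divided by its Born value. In this
appendix $\alpha(\mu)$ denotes $\alpha_s(\mu)/\pi$ with $n_l$ flavors, and
$\alpha=\alpha(m)$.

The matching coefficient is~\cite{Bek}
\[
C_\perp(m)=1-\tfrac43\alpha+c_2\alpha^2+\dots,\qquad
c_2=-11.4932+0.78920\,n_l .
\]
The density is~\cite{CG21,Gro}
\begin{gather*}
\ln h(E,2E)=s_1\alpha(2E)+s_2\alpha^2(2E)+\dots,\\
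s_1=\frac{17}3+\frac{4\pi^2}9,\qquad s_2=60.0743-4.07859\,n_l .
\end{gather*}
Its evolution is~\cite{CG03}
\begin{gather*}
\frac{d\ln h}{d\ln\mu}
=2\left[\alpha(\mu)+\gamma_1\alpha^2(\mu)+\gamma_2\alpha^3(\mu)+\dots\right],\\
\gamma_1=3.04328-0.138889\,n_l,\qquad
\gamma_2=12.941-1.55406\,n_l-0.027006\,n_l^2 .
\end{gather*}

With $\beta_0=(33-2n_l)/12$ and $\beta_1=(153-19n_l)/24$, the coupling runs as
\[
\alpha(me^{-x})=\alpha+2\beta_0x\,\alpha^2+(2\beta_1x+4\beta_0^2x^2)\,\alpha^3+\dots
\]
We integrate the evolution equation from $\mu=2E$ to $\mu=m$, that is, over
$0<x<\ell$. The result is
$\ln(C_\perp^2h)=e_1\alpha+e_2\alpha^2+e_3\alpha^3+\dots$, with
\begin{align*}
e_1&=2\ell+s_1-\tfrac83,\\
e_2&=2\beta_0\ell^2+2(\gamma_1+\beta_0s_1)\,\ell+s_2+2c_2-\tfrac{16}9,\\
e_3&=\tfrac83\beta_0^2\ell^3+(2\beta_1+4\beta_0\gamma_1+4\beta_0^2s_1)\,\ell^2
+(2\gamma_2+2\beta_1s_1+4\beta_0s_2)\,\ell+{\rm const}.
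\end{align*}
The constant in $e_3$ is not needed, because a constant added to $t_3$ cancels
in $\hat g_3$.

Finally we exponentiate and use the decoupling relation
$\alpha=a-\frac7{24}a^3$~\cite{CKS}. The polynomials $t_1$, $t_2$ and $t_3$
are the $\ell$-dependent parts of
\[
\tfrac32\,e_1,\qquad\tfrac32\left(e_2+\tfrac12e_1^2\right),\qquad
\tfrac32\left(e_3+e_1e_2+\tfrac16e_1^3-\tfrac7{24}e_1\right).
\]
Explicitly, $t_1=3\ell$ and
\begin{align*}
n_l=5:\quad&t_2=8.75\,\ell^2+87.012\,\ell,&
t_3&=28.194\,\ell^3+450.186\,\ell^2+1171.13\,\ell,\\
n_l=6:\quad&t_2=8.25\,\ell^2+81.568\,\ell,&
t_3&=24.750\,\ell^3+392.563\,\ell^2+1011.49\,\ell .
\end{align*}

\section{Influence of the Drell-Yan spectrum on the remainder\label{app:shape}}
The polynomials $J_k$ obey the Rodrigues formula
\[
(1-\rho)^2J_k=\frac1{k!}\Big(-\frac d{d\rho}\Big)^k
\left[\rho^k(1-\rho)^{k+2}\right].
\]
Integrating by parts $k$ times gives
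\begin{align}
\langle(1-\rho)^x,J_k\rangle&=\frac{\Gamma(x+3)}{\Gamma(x+k+4)}
\prod_{j=0}^{k-1}(j-x),\label{eq:I1}\\
I_k\equiv\langle\rho^{\nu-1},J_k\rangle&=(k+1)(k+2)\,\frac{F_k}{G_{k+2}},
\label{eq:I2}
\end{align}
where $F_k=\prod_{j=1}^k(\nu-j)$ and $G_k=\prod_{j=0}^k(\nu+j)$.

Applying $(-d/dx)^j$ to Eq.~(\ref{eq:I1}) at $x=0$ yields
$\langle\ell^j,J_k\rangle$:
\[
\begin{array}{c|cccc}
 & k=0 & k=1 & k=2 & k=3\\ \hline
j=1\ & 1/9 & 1/12 & 1/60 & 1/180\\
j=2\ & 2/27 & 7/72 & 107/1800 & 49/1800\\
j=3\ & 2/27 & 37/288 & 4309/36000 & 8989/108000
\end{array}
\]
The same derivatives of the beta function $B(\nu,3+x)$ give
$\langle\rho^{\nu-1},t_i\rangle=I_0\,\bar t_i$. Adding
$\sum_{k\le3}(2k+3)b_k^{(i)}I_k$ and dividing by the Born integral
$3/[\nu(\nu+1)(\nu+3)]$ gives Eq.~(\ref{eq:K}).

For $\omega=\rho^{\nu-1}$ we have $\delta^2=\sum_{k\ge4}(2k+3)I_k^2$, and this
sum telescopes. The polynomial
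\[
u(x)=\frac{(2\nu+1)\,x^2(x^2+\nu-1)+\nu^3}{4\nu^2-1}
\]
satisfies
\[
u(x)(\nu+x+1)^2-u(x+1)(\nu-x)^2=(2x+1)\,x^2(x+1)^2,
\]
as one verifies by expansion. Setting $x=k+1$ shows that
\[
(2k+3)I_k^2=U_k-U_{k+1},\qquad U_k=u(k+1)\,\frac{F_k^2}{G_{k+1}^2}.
\]
At large $k$, $U_k=O(k^{2-4\nu})$, which tends to zero for $\nu>1/2$. Hence
$\delta^2=U_4$. Dividing $\sqrt{U_4}$ by the Born integral gives
Eq.~(\ref{eq:eta}).

\end{document}
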